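# Weakly almost periodic operators relative to an arbitrary von Neumann algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jolissaint proved that a von Neumann algebra $M$ is finite if and only if all its elements are weakly almost periodic under unitary conjugation. We determine the weakly almost periodic elements of an arbitrary $M$: they are the sums of a central element and an element of the closed ideal generated by the finite projections. We solve the same problem in the C\*-algebra generated by the normalizer of $M$, which contains $C^*(M,M')$. For an operator in that algebra, either all coefficient functions are uniform limits of coefficients of unitary representations, or one of them is not even tame. We also answer three questions left open by Jolissaint and strengthen his recent theorem on $G$-finite algebras.

## 1. Introduction

Let $G$ be a topological group, let $f\in C_b(G)$, and let $Gf$ be the set of left translates of $f$. The function $f$ is

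- *almost periodic* if $Gf$ is relatively norm compact;
- *Eberlein* if it is a uniform limit of matrix coefficients of continuous unitary representations;
- *weakly almost periodic* if $Gf$ is relatively weakly compact;
- *tame* if every sequence in $Gf$ has a weakly Cauchy subsequence.

Each property implies the next.

As in [J1], let $M\subset B(H)$ be a von Neumann algebra on a separable Hilbert space, and give its unitary group $U(M)$ the strong topology. The *coefficient functions* of $T\in B(H)$ are
$$f(u)=\langle uTu^*\xi,\eta\rangle\qquad(u\in U(M)),$$
where $\xi,\eta\in H$. We write
$$\mathrm{ap}(M)\subset \mathrm{eb}(M)\subset \mathrm{wap}(M)\subset \mathrm{tame}(M)$$
for the sets of operators all of whose coefficient functions have the corresponding property. We write $T\in\mathrm{uc}(M)$ if every coefficient function satisfies $\sup_u|f(uv)-f(u)|\to0$ as $v\to1$. Uniform continuity on the other side is automatic.

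### Previously known results

The main theorem of [J1] states that $M\subset\mathrm{wap}(M)$ if and only if $M$ is finite, and that in this case $C^*(M,M')\subset\mathrm{wap}(M)$. The same paper shows that the invariant mean defines a positive unital $M'$-bimodule map $\mathcal E:\mathrm{wap}(M)\to M'$. It also proves $\mathrm{wap}(B(H))=\mathbb C+K(H)$. For the full unitary group $U(H)$, the Eberlein, weakly almost periodic and two-sided uniformly continuous functions are known to coincide; see [GM].

The 2026 sequel [J2] extends the finiteness criterion to an arbitrary group $G$ of automorphisms: the algebra is $G$-finite if and only if all its elements are weakly almost periodic.

These criteria decide when *all* elements are weakly almost periodic. To my knowledge, the weakly almost periodic elements had not been determined for any algebra of type II$_\infty$ or III. Three further questions are left open in [J1, Remarks 1.3, 3.4, 4.7]:

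- Is $\mathrm{wap}(M)$ a C\*-algebra?
- Is $\mathrm{wap}(M)=B(H)$ when $M$ is finite and injective?
- Is $\mathrm{ap}(M)$ a C\*-algebra?

### New results

Call a bounded sequence or net $(x_n)$ in $M$ **escaping** if $x_n^*\to0$ strongly. Put
$$\mathcal N=\{w\in U(H):wMw^*=M\},\qquad \mathcal A=\overline{\operatorname{span}}\,\mathcal N\supset C^*(M,M'),$$
$$\mathcal I=\{T\in\mathcal A: Tx_n\to0\text{ strongly for every escaping sequence }(x_n)\}.$$
The closure is in norm, so $\mathcal A$ is a C\*-algebra. Let $Z(M)$ be the centre of $M$, and let $\mathcal K(M)$ be the norm-closed ideal of $M$ generated by its finite projections.

**Theorem A.** *Let $M\subset B(H)$ be a von Neumann algebra of any type.*

1. *We have*
$$\mathcal A\cap\mathrm{eb}(M)=\mathcal A\cap\mathrm{wap}(M)=\mathcal A\cap\mathrm{tame}(M)=\mathcal A\cap\mathrm{uc}(M)=M'+\mathcal I .$$
2. *$\mathcal I$ is a closed two-sided ideal of $\mathcal A$. Thus $M'+\mathcal I$ is a C\*-algebra, and $\mathcal E$ restricts to a conditional expectation from it onto $M'$. If $M$ is properly infinite, this restriction is a $*$-homomorphism with kernel $\mathcal I$.*
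3. *We have*
$$M\cap\mathrm{wap}(M)=Z(M)+\mathcal K(M).$$

This contains the finiteness criterion of [J1] and strengthens both directions. If $M$ is finite, then $1\in\mathcal I$, so all of $\mathcal A$ lies in $\mathrm{eb}(M)$. If $M$ is not finite, then $M/\mathcal K(M)$ is noncommutative, so some element of $M$ is not even tame.

Part (3) also detects the other types. The algebra $M$ is semifinite if and only if $M\cap\mathrm{wap}(M)$ is weakly dense in $M$. A factor $M\neq\mathbb C$ is of type III if and only if $M\cap\mathrm{wap}(M)=\mathbb C$.

One half of Theorem A comes from a result about all operators. Let $\mathcal R$ be the set of $T\in B(H)$ such that $y_n^*Tx_n\to0$ and $x_n^*Ty_n\to0$ weakly whenever $(x_n)$ is escaping and $(y_n)$ is a bounded sequence in $M$.

**Theorem B.** $\mathrm{tame}(M)\subset\mathrm{uc}(M)=M'+\mathcal R$.

A type III factor has $\mathcal K(M)=0$, but $\mathcal I\cap C^*(M,M')$ may be nonzero. We determine when it vanishes.

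**Theorem C.** *For a type III factor $M$, the following are equivalent.*

1. $C^*(M,M')\cap\mathrm{wap}(M)=M'$.
2. *There is an escaping net $(x_i)$ in $M$, not converging strongly to $0$, such that $ax_i-x_ia\to0$ strongly for every $a\in M$.*

The next theorem strengthens both directions of [J2] and needs no separability. Recall that *$G$-finite* means that no nonzero positive element is annihilated by all $G$-invariant normal states.

**Theorem D.** *Let $N$ be a von Neumann algebra and let $\alpha:G\to\operatorname{Aut}(N)$ be a homomorphism, continuous for the $u$-topology. If $N$ is $G$-finite, then every function $g\mapsto\omega(\alpha_g(x))$, with $x\in N$ and $\omega\in N_*$, is Eberlein. Otherwise one of these functions is not tame.*

Our proof is independent of [J2]. This matters because the converse direction there uses [J2, Proposition 2.3], which fails as stated for the functions $f_j=1_{\{|n|>j\}}$ on $\mathbb Z$.

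Finally, we answer the three questions. Let $p$ be the largest central projection such that $Mp$ is a direct sum of matrix algebras.

**Theorem E.**

1. *$\mathrm{wap}(M)=B(H)$ if and only if $p=1$.*
2. *If $M$ is atomic, then $\mathrm{eb}(M)=\mathrm{wap}(M)=\mathrm{uc}(M)$, and this space equals*
$$M'+\{T:e'Tf'\text{ is compact for all minimal projections }e',f'\in M'\}.$$
3. *If $\dim M'=\infty$, every operator on $H$ is a product of two elements of $\mathrm{eb}(M)$. The space $\mathrm{wap}(M)$ is a C\*-algebra if and only if $p=1$ or $\dim M'<\infty$.*
4. *$\mathrm{ap}(M)=B(pH)\oplus M'(1-p)$. In particular, it is always a von Neumann algebra.*

Part (1) can also be deduced from the statement of [J2].

The restriction to $\mathcal A$ in Theorem A cannot simply be dropped: for diffuse finite $M$, we have $\mathrm{uc}(M)=B(H)\ne\mathrm{wap}(M)$. For nonatomic $M$ we do not describe $\mathrm{wap}(M)$ outside $\mathcal A$, beyond the inclusion in Theorem B.

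## 2. Preliminaries

We use standard comparison theory and modular theory [Ta], together with the following facts.

**(F1)** The strong topology is metrizable on bounded subsets of $M$. If $\varphi$ is a faithful normal state, a bounded net $(x_i)$ tends strongly to $0$ if and only if $\varphi(x_i^*x_i)\to0$. In particular, nets may replace sequences in the definition of $\mathcal I$.

**(F2)** If $\chi$ is a singular positive functional, every nonzero projection dominates a nonzero projection annihilated by $\chi$ [Ta, Theorem III.3.8]. Taking a maximal orthogonal family, which is countable, gives projections $p_k\uparrow1$ in $M$ with $\chi(p_k)=0$.

**(F3)** In the standard form of a von Neumann algebra, each normal positive functional $\psi$ is represented by a unique vector $\xi_\psi$ in the natural cone, and
$$\langle\xi_\psi,\xi_\chi\rangle\ge0,\qquad \|\xi_\psi-\xi_\chi\|^2\le\|\psi-\chi\|.$$
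The automorphism group has a continuous unitary implementation preserving the cone [Ha].

For $T\in B(H)$ and $\xi,\eta\in H$, we work with
$$F(x)=\langle Tx\xi,x\eta\rangle\qquad(x\in M),$$
so that $f(u)=F(u^*)$. The function $f$ is Eberlein if and only if $F|_{U(M)}$ is. The condition defining $\mathrm{uc}(M)$ becomes
$$\sup_{u\in U(M)}|F(vu)-F(u)|\to0\quad\text{as }v\to1.\tag{2.1}$$

The first lemma is the familiar independence obstruction from [Ro].

**Lemma 2.1.** *Let $f\in C_b(G)$, let $h_n\in G$, and let $D_0,D_1\subset\mathbb C$ be disjoint closed sets. Suppose that for each nonempty finite $S\subset\mathbb N$ there is $g_S\in G$ such that, for $n\le\max S$, the value $f(h_ng_S)$ lies in $D_1$ if $n\in S$ and in $D_0$ otherwise. Then $f$ is not tame.*

*Proof.* Given a subsequence of the translates $f(h_n\,\cdot)$, let $S$ consist of every second index of that subsequence. Take a weak\* cluster point of the evaluations at $g_{S\cap[1,k]}$ as $k\to\infty$. Its values along the subsequence lie alternately in $D_0$ and $D_1$. So the subsequence is not weakly Cauchy. ∎

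Part (c) of the next lemma is a local form of Sakai's characterization of finiteness by strong continuity of the adjoint [Sa].

**Lemma 2.2.**

(a) *If $(x_n)$ is escaping, so are $(ax_nb_n)$ and $(wx_nw^*)$, for $a\in M$, bounded $(b_n)$ in $M$, and $w\in\mathcal N$.*

(b) *If $(x_n)$ is escaping, there are projections $e_n\in M$ below the range projections of $x_n$ such that $e_n\to0$ strongly and $\|x_n-e_nx_n\|\to0$.*

(c) *A projection $q\in M$ belongs to $\mathcal I$ if and only if it is finite. Consequently $\mathcal I\cap M=\mathcal K(M)$.*

*Proof.* Part (a) is immediate.

For (b), take a faithful normal state $\varphi$. Put $\delta_n=\varphi(x_nx_n^*)^{1/2}+1/n$ and $e_n=1_{(\delta_n,\infty)}(x_nx_n^*)$. Then $\varphi(e_n)\le\delta_n$ and $\|(1-e_n)x_n\|^2\le\delta_n$, while $\delta_n\to0$.

For (c), suppose that $q$ is finite, and let $\tau$ be a faithful normal finite trace on $qMq$. Let $(x_n)$ be escaping and $b\in M$. The elements $y_n=qx_nbq$ satisfy
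$$\tau(y_n^*y_n)=\tau(y_ny_n^*)\to0.$$
Hence $qx_n\to0$ strongly on the closed span of $MqH$. This span is the range of the central support of $q$, and $qx_n$ vanishes on its orthogonal complement. So $q\in\mathcal I$.

If $q$ is infinite, choose $w\in qMq$ with $w^*w=q\neq ww^*$. The partial isometries $x_n=w^n(q-ww^*)$ have orthogonal ranges, so they form an escaping sequence. They have the same nonzero initial projection, and $qx_n=x_n$. So $q\notin\mathcal I$.

By (a), $\mathcal I\cap M$ is a norm-closed two-sided ideal of $M$. Such an ideal is generated by its projections. ∎

**Lemma 2.3.** *$\mathcal I=\mathcal A\cap\mathcal R$, and this is a closed two-sided ideal of $\mathcal A$.*

*Proof.* The space $\mathcal R$ is norm closed and self-adjoint. For $w\in\mathcal N$,
$$y_n^*wTx_n=w(w^*y_nw)^*Tx_n,\qquad y_n^*Twx_n=y_n^*T(wx_nw^*)w .$$
Hence $\mathcal R$ is an $\mathcal A$-bimodule, and $\mathcal A\cap\mathcal R$ is a closed ideal of $\mathcal A$. An element $T\in\mathcal A$ belongs to this ideal if and only if $T^*T$ does. If $T^*T\in\mathcal R$, taking $y_n=x_n$ shows that $T\in\mathcal I$. Conversely, $T\in\mathcal I$ clearly implies $T^*T\in\mathcal R$. ∎

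## 3. Proof of Theorem B

### 3.1. Tame operators are uniformly continuous

Suppose (2.1) fails for some $T,\xi,\eta$. Then there are unitaries $u_n,v_n\in M$ with
$$v_n\to1,\qquad F(v_nu_n)\to\lambda_1,\qquad F(u_n)\to\lambda_0\ne\lambda_1.$$
We shall arrange that $v_m$ hardly moves the vectors $u_n\xi$ and $u_n\eta$ when $m\ne n$.

For $x\in M$, set
$$\psi_n(x)=\langle xu_n\xi,u_n\xi\rangle+\langle xu_n\eta,u_n\eta\rangle,\qquad\|x\|_n=\psi_n(x^*x)^{1/2}.$$
Let $\psi\in M^*$ be the weak\* limit of $(\psi_n)$ along a free ultrafilter $\mathcal U$. Write $\psi=\psi_{\rm nor}+\psi_{\rm sing}$. By (F2), choose projections $p_k\uparrow1$ annihilated by $\psi_{\rm sing}$.

Write $v_n=e^{ih_n}$ with $h_n=h_n^*\in M$ and $\|h_n\|\le\pi$. Since $|t|\le\frac\pi2|e^{it}-1|$ on $[-\pi,\pi]$, we have $h_n\to0$ strongly. For fixed $n$, as $k\to\infty$, we have $p_kh_np_k\to h_n$ and $\exp(ip_kh_np_k)\to v_n$ strongly.

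Replace $h_n$ by $p_{k(n)}h_np_{k(n)}$ with $k(n)$ sufficiently large, and redefine $v_n=e^{ih_n}$. We still have $h_n\to0$ strongly and $F(v_nu_n)\to\lambda_1$. Now also $\psi_{\rm sing}(h_n^2)=0$, so
$$\psi(|v_n-1|^2)\le\psi(h_n^2)=\psi_{\rm nor}(h_n^2)\to0.$$

Fix $\delta>0$. Discard finitely many terms so that $F(v_nu_n)$ and $F(u_n)$ are within $\delta$ of $\lambda_1$ and $\lambda_0$. We claim that, after passing to a subsequence and renumbering,
$$\|v_m-1\|_n<2^{-m}\delta\quad(m\ne n),\qquad \|(v_m-1)v_n\|_n<2^{-m}\delta\quad(m>n).\tag{3.1}$$

Choose the indices successively, requiring in addition that $\psi(|v_m-1|^2)^{1/2}<2^{-m}\delta$. At stage $m$, this requirement and the inequalities (3.1) with $n<m$ hold for all sufficiently large choices of the index. The additional requirements from the earlier stages ensure that the inequalities $\|v_l-1\|_m<2^{-l}\delta$, $l<m$, hold for a set of choices belonging to $\mathcal U$. So the choice is possible.

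For finite $S\subset\mathbb N$, let $v_S$ be the product of the $v_m$, $m\in S$, with larger indices on the left. Unitaries satisfy $\|(ab-1)\zeta\|\le\|(a-1)\zeta\|+\|(b-1)\zeta\|$. Therefore (3.1) gives
$$\|v_S-v_n\|_n\le\delta\quad(n\in S),\qquad\|v_S-1\|_n\le\delta\quad(n\notin S).$$
Thus $f(u_n^*v_S^*)=F(v_Su_n)$ is within $\delta\bigl(1+\|T\|(\|\xi\|+\|\eta\|)\bigr)$ of $\lambda_1$ when $n\in S$, and of $\lambda_0$ when $n\notin S$. For small $\delta$, Lemma 2.1 shows that $f$ is not tame.

### 3.2. The uniformly continuous operators

Let $T\in\mathcal R$, and let $u_n,v_n$ be unitaries with $v_n\to1$. The sequence $x_n=(v_n-1)u_n$ is escaping, so
$$F(v_nu_n)-F(u_n)=\langle Tx_n\xi,v_nu_n\eta\rangle+\langle Tu_n\xi,x_n\eta\rangle\to0.$$
Elements of $M'$ have constant coefficient functions. Hence $M'+\mathcal R\subset\mathrm{uc}(M)$.

For the converse, it suffices to treat $T=T^*\in\mathrm{uc}(M)$. Let $z$ be the largest finite central projection of $M$, and put $z^\perp=1-z$. By Lemma 2.2(c),
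$$zx_n\to0\text{ strongly for every escaping sequence }(x_n).\tag{3.2}$$
If $z=1$, this gives $\mathcal R=B(H)$ and we are done.

Otherwise $Mz^\perp$ is properly infinite and contains a unital copy of $B(\ell^2)$. We can therefore choose $r_k,s_k\in M$ with
$$r_k^*r_k=1,\quad s_k^*s_k=z^\perp,\quad r_k^*s_k=0,\quad r_k\to1\ \ {*}\text{-strongly},\quad s_k^*\to0\text{ strongly}.\tag{3.3}$$
Explicitly, on the basis $(\delta_j)_{j\ge1}$ of $\ell^2$, let $r_k$ fix $\delta_1,\dots,\delta_k$, and put $r_k\delta_{k+j}=\delta_{k+2j}$ and $s_k\delta_j=\delta_{k+2j-1}$. Then add $z$ to $r_k$.

**Step 1.** *If $w_n\in M$ are isometries and $e_n\in M$ are projections tending strongly to $0$, then*
$$w_n^*(1-e_n)Te_nw_n\to0\quad\text{weakly}.$$

First, every isometry $w\in M$ is a strong limit of unitaries (compare [DM]). Put $q_k=s_ks_k^*$. The element $wz$ is unitary in $Mz$, so the projection $1-w(1-q_k)w^*$ lies between $wq_kw^*\sim z^\perp$ and $z^\perp$. It is therefore equivalent to $q_k$. Hence $w(1-q_k)$ extends to a unitary, and these unitaries tend strongly to $w$.

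It follows that (2.1) holds with the supremum taken over all isometries in $M$. In particular, for $|\lambda|=1$,
$$F\bigl((1-e_n+\lambda e_n)w_n\bigr)-F(w_n)\to0.$$
Multiply by $\bar\lambda$ and average over the three cube roots of unity. The result is $\langle Te_nw_n\xi,(1-e_n)w_n\eta\rangle\to0$.

**Step 2.** *If $(x_n)$ is escaping, $(y_n)$ is bounded and $y_n^*x_n=0$, then $y_n^*Tx_n\to0$ weakly.*

By (3.2) and Lemma 2.2(b), we may assume that $x_n=e_nx_n$ and $e_ny_n=0$ for projections $e_n\le z^\perp$ tending strongly to $0$.

By linearity we may also assume that $\|x_n\|\le\frac12$, that $\|z^\perp y_n\|\le\frac12$, and that $zy_n$ is unitary in $Mz$. Indeed, after scaling, $zy_n$ is a linear combination of four unitaries of $Mz$ with fixed coefficients, and $z^\perp y_n=(z+z^\perp y_n)-z$. All these terms are annihilated on the left by $e_n$.

Put $d_n=(1-x_n^*x_n-y_n^*y_n)^{1/2}\in Mz^\perp$. For any $k=k(n)$, the elements
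$$w_n^\pm=r_k(x_n\pm y_n)+s_kd_n$$
are isometries. The projection $\tilde e_n=r_ke_nr_k^*$ satisfies $\tilde e_nw_n^\pm=r_kx_n$.

Fix $\xi,\eta$. By (3.3), choose $k(n)$ so large that $\tilde e_n\to0$ strongly and
$$\langle Tr_kx_n\xi,r_ky_n\eta\rangle-\langle Tx_n\xi,y_n\eta\rangle\to0.$$
Step 1 gives $\langle Tr_kx_n\xi,(\pm r_ky_n+s_kd_n)\eta\rangle\to0$ for both signs. Subtracting proves Step 2.

**Step 3.** Pass to a subsequence in (3.3) so that $s_k^*Ts_k$ converges weakly to an operator $c$. Then $c=c^*=z^\perp cz^\perp$. We claim that
$$y_n^*Tx_n-y_n^*x_nc\to0\quad\text{weakly}\tag{3.4}$$
for every escaping $(x_n)$ and every bounded $(y_n)$.

By (3.2), assume $x_n=z^\perp x_n$. For any choice $k=k(n)\ge n$, the sequences $(r_kx_n)_n$ and $(s_k)_n$ are escaping. By (3.3), Step 2 applies to each of the following pairs, in which the escaping sequence is listed first:
$$(r_kx_n+s_k,\ r_ky_n-s_kx_n^*y_n),\qquad(s_k,\ r_ky_n),\qquad(r_kx_n,\ s_kx_n^*y_n).$$
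Expand the conclusion for the first pair, and use the other two to remove the cross terms. We obtain
$$y_n^*r_k^*Tr_kx_n-y_n^*x_n\,s_k^*Ts_k\to0\quad\text{weakly}.$$
For fixed $n$, the left side tends weakly to $y_n^*Tx_n-y_n^*x_nc$ as $k\to\infty$. Given $\xi,\eta$, choose $k(n)$ so that the corresponding matrix coefficients differ by less than $1/n$. This proves (3.4).

Now apply (3.4) to $x_n=s_na$ and $y_n=s_n$, where $a\in M$. It gives $ca=z^\perp ac=ac$, so $c\in M'$. Thus (3.4) says that $y_n^*(T-c)x_n\to0$ weakly. Since $T-c$ is self-adjoint, it belongs to $\mathcal R$. This proves Theorem B. ∎

**Remark 3.1.** If $T\in M$, then $c=\lim s_k^*Ts_k$ belongs to $M\cap M'=Z(M)$. When $z=1$, we take $c=0$.

## 4. Proof of Theorem A

The main remaining point is the inclusion $\mathcal I\subset\mathrm{eb}(M)$. Modular theory takes the place of a trace here.

Fix a faithful normal state $\varphi$ on $M$. Let $L^2(M)$ be its GNS space, with cyclic vector $\Omega$ and modular objects $\Delta,J,\sigma_t$. Define contractions $P_m:M\to M$ by
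$$P_m(x)=\sqrt{m/\pi}\int_{\mathbb R}e^{-mt^2}\sigma_t(x)\,dt.$$
Then
$$P_m(x)\Omega=g_m(\Delta)x\Omega,\qquad g_m(\lambda)=\exp\bigl(-(\log\lambda)^2/4m\bigr).$$
Smoothing and truncation arguments like the following one are familiar from the theory of ultraproducts; compare [AH].

**Lemma 4.1.** *For $T\in\mathcal I$ and $\xi\in H$,*
$$\sup_{u\in U(M)}\|T(u-P_m(u))\xi\|\to0.$$

*Proof.* Let $(u_m)$ be any sequence of unitaries, and put $y_m=u_m-P_m(u_m)$. It suffices to show that $Ty_m\to0$ strongly.

Let $\mu_m$ be the spectral measure of $\Delta$ at $u_m\Omega$. Then
$$\int(1+\lambda)\,d\mu_m=\|u_m\Omega\|^2+\|u_m^*\Omega\|^2=2.$$
For $\lambda=e^s$, we have $\min(1,\lambda)/(1+\lambda)\le e^{-|s|}$ and $0\le1-g_m(\lambda)\le s^2/4m$. Hence the vector $\zeta_m=1_{(0,1]}(\Delta)y_m\Omega$ satisfies
$$\begin{aligned}\|y_m\Omega-\zeta_m\|^2+\|\Delta^{1/2}\zeta_m\|^2&=\int\min(1,\lambda)(1-g_m(\lambda))^2\,d\mu_m\\&\le2\sup_s\frac{s^4e^{-|s|}}{16m^2}<\frac1{m^2}.\end{aligned}$$

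Since $M\Omega$ is a core for $\Delta^{1/2}$, we can approximate $\zeta_m$ in graph norm by a vector $b_m\Omega$. This gives a decomposition $y_m=a_m+b_m$ in $M$ with
$$\varphi(a_m^*a_m)+\varphi(b_mb_m^*)<m^{-2}.$$

The norms of $a_m$ and $b_m$ are not controlled, so we truncate. Put
$$e_m=1_{(1/m,\infty)}(a_m^*a_m),\qquad q_m=1_{(1/m,\infty)}(b_mb_m^*).$$
Then $\varphi(e_m),\varphi(q_m)\le1/m$, so both sequences tend strongly to $0$. Moreover,
$$\|(1-q_m)y_m(1-e_m)\|\le\|a_m(1-e_m)\|+\|(1-q_m)b_m\|\le2/\sqrt m.$$
Recall that $\|y_m\|\le2$. In the decomposition
$$y_m=q_my_m+(1-q_m)y_me_m+(1-q_m)y_m(1-e_m),$$
the first term is escaping and the other two tend strongly to $0$. Since $T\in\mathcal I$, we get $Ty_m\to0$ strongly. ∎

**Lemma 4.2.** *For $T\in\mathcal A$, $\xi,\eta\in H$ and $m\ge1$, the function $u\mapsto\langle TP_m(u)\xi,u\eta\rangle$ is Eberlein on $U(M)$.*

*Proof.* The $M$-module $H$ embeds in a multiple of $L^2(M)$, and $JMJ\Omega$ is dense in $L^2(M)$. Hence the vectors $R\Omega$, with $R:L^2(M)\to H$ bounded and $M$-linear, are dense in $H$. By linearity and uniform approximation, we may assume $\xi=R\Omega$ and $T=w\in\mathcal N$.

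Put $\theta(x)=w^*xw$ for $x\in M$, and $\zeta=R^*w^*\eta$. Then
$$\langle wP_m(u)R\Omega,u\eta\rangle=\langle g_m(\Delta)u\Omega,\theta(u)\zeta\rangle.$$
The function $s\mapsto e^{-s/2-s^2/4m}$ is a Schwartz function. So there is $\kappa\in L^1(\mathbb R)$ with $\lambda^{-1/2}g_m(\lambda)=\int\kappa(t)\lambda^{it}\,dt$. Using $\Delta^{1/2}x\Omega=Jx^*J\Omega$, we obtain
$$g_m(\Delta)u\Omega=\int\kappa(t)\,J\sigma_t(u)^*J\Omega\,dt.$$
Our function therefore equals
$$\int\kappa(t)\,\langle\Omega,\pi_t(u)\zeta\rangle\,dt,\qquad\text{where }\pi_t(u)=\theta(u)J\sigma_t(u)J.$$
Each $\pi_t$ is a continuous unitary representation of $U(M)$. Their direct integral over $\mathbb R$ is continuous by dominated convergence, because $U(M)$ is metrizable. The displayed function is a matrix coefficient of the conjugate of this direct integral. ∎

*Proof of Theorem A.* (1) Let $T\in\mathcal I$. By Lemma 4.1, $F$ is the uniform limit on $U(M)$ of the functions in Lemma 4.2. Thus $M'+\mathcal I\subset\mathrm{eb}(M)$. Theorem B gives
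$$\mathrm{eb}(M)\subset\mathrm{wap}(M)\subset\mathrm{tame}(M)\subset\mathrm{uc}(M)=M'+\mathcal R.$$
Finally, $\mathcal A\cap(M'+\mathcal R)=M'+\mathcal I$ by Lemma 2.3, since $M'\subset\mathcal A$.

(2) By Lemma 2.3, $M'+\mathcal I$ is the sum of a C\*-subalgebra and a closed ideal, so it is a C\*-algebra. By [J1, Theorem 2.4], $\mathcal E$ is a positive unital $M'$-bimodule map onto $M'$. Its restriction is therefore a conditional expectation.

Suppose that $M$ is properly infinite and $T\in\mathcal I$. By definition, $\langle\mathcal E(T)\xi,\eta\rangle$ is the invariant mean of $f$. This mean is a uniform limit of convex combinations of right translates of $f$ [J1, Theorem 5.5]. So, given $\varepsilon>0$, there are finitely many unitaries $v_j$ and convex weights $t_j$ with
$$\Bigl|\sum_jt_jF(v_ju)-\langle\mathcal E(T)\xi,\eta\rangle\Bigr|\le\varepsilon\qquad(u\in U(M)).$$
By Step 1 of Section 3.2, this inequality extends to the isometries $u=s_k$. Each sequence $(v_js_k)_k$ is escaping, so $F(v_js_k)\to0$. Hence $\mathcal E(T)=0$. Thus $\mathcal E(c+T)=c$ for $c\in M'$ and $T\in\mathcal I$, which proves the last assertion.

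(3) Let $T\in M\cap\mathrm{wap}(M)$. Apply Remark 3.1 to its real and imaginary parts. We get $c\in Z(M)$ with
$$T-c\in M\cap\mathcal R=M\cap\mathcal I=\mathcal K(M),$$
by Lemmas 2.3 and 2.2(c). The reverse inclusion follows from (1). ∎

## 5. Proof of Theorem C

Let $M$ be a type III factor and put $B=C^*(M,M')$. By Theorem A,
$$B\cap\mathrm{wap}(M)=M'\oplus(B\cap\mathcal I)$$
as vector spaces. So condition (1) means that $B\cap\mathcal I=0$.

**(2) ⇒ (1).** Passing to a subnet, assume that $x_i^*x_i\to c\neq0$ weakly. We have $Tx_i-x_iT\to0$ strongly for every $T\in B$. If $T\in B\cap\mathcal I$, then $x_iT\to0$ strongly, and so $cT=0$. Since $B$ is irreducible, the closed span of $(B\cap\mathcal I)H$ is either $0$ or $H$. It is annihilated by $c\ne0$, so it is $0$.

**(1) ⇒ (2).** We use a convexity argument of the kind used for weak containment of correspondences [ADH].

A type III factor on a separable Hilbert space has a cyclic and separating unit vector $\Omega$. For $\zeta\in H$, let $\omega_\zeta$ be the vector functional on $B$, and let $\omega'_\zeta$ be its restriction to $M'$. Let $\mathcal S\subset B^*_+$ be the set of weak\* limits of $\omega_{x_i\Omega}$ along escaping nets $(x_i)$. We say that the net *realizes* its limit.

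**Step 1.** *The set $\mathcal S$ is a convex cone, and each $\psi\in\mathcal S$ is normal on $M'$. For every $\varepsilon>0$, $\psi$ is realized by an escaping net $(X_j)$ with $\|\omega'_{X_j\Omega}-\psi|_{M'}\|<\varepsilon$.*

Fix $x\in M$ and an escaping net $(y_j)$. Then $y_j\Omega\to0$ weakly and $y_j^*x\Omega\to0$ in norm. Also $\langle b'x\Omega,y_j\Omega\rangle=\langle b'y_j^*x\Omega,\Omega\rangle$ for $b'\in M'$. Hence
$$\omega_{(x+y_j)\Omega}-\omega_{x\Omega}-\omega_{y_j\Omega}\to0\quad\text{weak* on }B\text{ and in norm on }M'.\tag{5.1}$$
Suppose $(x_i)$ and $(y_j)$ realize $\psi$ and $\chi$. By (5.1), the elements $x_i+y_j$, with first $i$ and then $j$ chosen sufficiently far out, form an escaping net realizing $\psi+\chi$. So $\mathcal S$ is a convex cone.

Let $(x_i)$ realize $\psi$, with $\|x_i\|\le C$. Passing to a subnet, assume that $x_i^*x_i\to h$ weakly. Then $\psi(b')=\langle b'h\Omega,\Omega\rangle$ is normal on $M'$. The vectors $\zeta_i=(x_i^*x_i-h)\Omega$ tend weakly to $0$, have norm at most $C^2$, and satisfy
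$$\omega'_{x_i\Omega}(b')-\psi(b')=\langle b'\zeta_i,\Omega\rangle.$$

For fixed $L$, consider
$$X=L^{-1/2}(x_{i_1}+\dots+x_{i_L}),$$
with $i_1,\dots,i_L$ chosen successively far out. The cross terms in $\omega_{X\Omega}$ can be made arbitrarily small in the two senses of (5.1). So can the inner products $\langle\zeta_{i_k},\zeta_{i_l}\rangle$ for $k\ne l$. We obtain an escaping net realizing $\psi$ with
$$\limsup\|\omega'_{X\Omega}-\psi|_{M'}\|\le\limsup\Bigl\|\frac1L\sum_k\zeta_{i_k}\Bigr\|\le\frac{C^2}{\sqrt L}.$$
Take $L$ large and pass to a tail of the net.

**Step 2.** *The cone $\mathcal S$ is weak\* dense in $B_+^*$.*

By the Hahn–Banach theorem, it suffices to show that every self-adjoint $T\in B$ that is not positive satisfies $\psi(T)<0$ for some $\psi\in\mathcal S$.

Let $D\ne0$ be the negative part of $T$. By hypothesis, $D^{3/2}\notin\mathcal I$. Using the cyclicity of $\Omega$ and Lemma 2.2(a), we find an escaping sequence with $\inf_n\|D^{3/2}x_n\Omega\|>0$. Note that
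$$\langle TDx_n\Omega,Dx_n\Omega\rangle=-\|D^{3/2}x_n\Omega\|^2.$$

Approximate $D$ in norm by a finite sum $\sum_ka_kb_k'$, with $a_k\in M$ and $b_k'\in M'$. Then approximate each $b_k'\Omega$ by $c_k\Omega$, with $c_k\in M$. The sequence $y_n=\sum_ka_kx_nc_k$ is escaping, and $\sup_n\|y_n\Omega-Dx_n\Omega\|$ is as small as we wish. For a good enough approximation, any cluster point of $(\omega_{y_n\Omega})$ belongs to $\mathcal S$ and is negative on $T$.

**Step 3.** *There is an escaping net of contractions realizing $\omega_\Omega$.*

Fix a finite set $\mathcal F$ of contractions in $B$, and $0<\delta<1$. Consider the convex set of $\psi\in\mathcal S$ with $|\psi(T)-\omega_\Omega(T)|<\delta$ for $T\in\mathcal F$. By Step 2, $\omega'_\Omega$ lies in the weak closure of its image in $(M')_*$. By convexity it lies in the norm closure. Step 1 now gives $X\in M$ with
$$|\omega_{X\Omega}(T)-\omega_\Omega(T)|<\delta\quad(T\in\mathcal F),\qquad\|\omega'_{X\Omega}-\omega'_\Omega\|<\delta^2,\qquad\|X^*\Omega\|<\delta^2.$$

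Let $\zeta$ represent $\omega'_{X\Omega}$ in the natural cone of $(M',\Omega)$. By (F3), $\|\zeta-\Omega\|<\delta$. The rule $b'\zeta\mapsto b'X\Omega$ defines a partial isometry $w\in M$ with $w\zeta=X\Omega$.

Put $e=1_{(\delta^2,\infty)}(XX^*)$. Then $\|e\Omega\|<\delta$ and $\|(1-e)X\|\le\delta$. The contraction $v=ew$ therefore satisfies
$$\|v^*\Omega\|<\delta,\qquad\|v\Omega-X\Omega\|\le2\delta.$$
Since $\|X\Omega\|<2$, we get $|\omega_{v\Omega}(T)-\omega_\Omega(T)|<7\delta$ for $T\in\mathcal F$. Letting $(\mathcal F,\delta)$ vary gives the required net $(v_i)$.

**Conclusion.** For $a\in M$ and $b',c'\in M'$,
$$\langle v_i^*av_ib'\Omega,c'\Omega\rangle=\omega_{v_i\Omega}(c'^*ab')\to\langle ab'\Omega,c'\Omega\rangle.$$
The net is bounded, so $v_i^*av_i\to a$ weakly for every $a\in M$. Hence
$$\|(av_i-v_ia)\xi\|^2=\langle v_i^*a^*av_i\xi,\xi\rangle-2\operatorname{Re}\langle v_i^*av_i\xi,a\xi\rangle+\langle v_i^*v_ia\xi,a\xi\rangle\to0.$$
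Also $\|v_i\Omega\|\to1$. This proves (2). ∎

**Both cases occur.** If $M$ is an injective type III factor, then $B\cong M\otimes_{\min}M'$ [Co, EL]. This algebra is simple, being a minimal tensor product of simple C\*-algebras. Since $1\notin\mathcal I$, the conditions of Theorem C hold. If $M$ is a full type III factor, then $B\supset K(H)$ by Marrakchi's theorem [Ma, Theorem A]. Compact operators are weakly almost periodic, so the conditions fail.

## 6. Proof of Theorem D

Let $U_g$ be the canonical implementation of $\alpha_g$ on the standard form of $N$.

Suppose that $N$ is $G$-finite. If $\varphi$ is an invariant normal state, then $U_g\xi_\varphi=\xi_\varphi$. Thus
$$\langle\alpha_g(x)\xi_\varphi,\eta\rangle=\langle U_gx\xi_\varphi,\eta\rangle$$
is a matrix coefficient. The functionals $x\mapsto\langle x\xi_\varphi,\eta\rangle$ separate the points of $N$, so they span a norm-dense subspace of $N_*$. Every coefficient function is therefore Eberlein.

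Suppose that $N$ is not $G$-finite. The complement $q$ of the supremum of the supports of the invariant normal states is then a nonzero invariant projection. Replacing $N$ by $qNq$, we may assume that there is no invariant normal state. What follows is a noncommutative version of the weakly wandering construction of Hajian and Kakutani [HK].

**Step 1.** *Given $\psi,\chi\in N_*^+$ and $\varepsilon>0$, there are $g\in G$ and a projection $e\in N$ with*
$$\psi(e)+\chi(\alpha_g(1-e))<\varepsilon.$$

The vector of least norm in the closed convex hull of $\{U_g^*\xi_\chi:g\in G\}$ is invariant. Its vector functional is invariant, so the vector is $0$. Hence $\langle U_g^*\xi_\chi,\xi_\psi\rangle<\varepsilon$ for some $g$. By (F3),
$$\|\chi\circ\alpha_g-\psi\|>\chi(1)+\psi(1)-2\varepsilon.$$
If $e$ is the support of the positive part of $\chi\circ\alpha_g-\psi$, the left side equals
$$\chi(1)+\psi(1)-2\psi(e)-2\chi(\alpha_g(1-e)).$$
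This proves Step 1.

**Step 2.** *Given a sequence $(\chi_j)$ in $N_*^+$, there are $g_j\in G$ with the following property. For every sequence of contractions $x_j\in N$, there is a contraction $x\in N$ such that*
$$|\rho(\alpha_{g_j}(x))-\rho(x_j)|\le\tfrac16$$
*for every $j$ and every state $\rho\le\chi_j$.*

Put $\delta_j=2^{-j}/18$. By Step 1, choose successively $g_j$ and projections $e_j$ such that the functionals $\psi_j=\chi_j\circ\alpha_{g_j}$ satisfy
$$\psi_j(1-e_j)+\sum_{i<j}\psi_i(e_j)<\delta_j^2.$$
Given $(x_j)$, define contractions by $y_0=0$ and
$$y_j=(1-e_j)y_{j-1}(1-e_j)+e_j\alpha_{g_j}^{-1}(x_j)e_j.$$
Let $\rho\le\chi_j$ be a state, and put $\tilde\rho=\rho\circ\alpha_{g_j}\le\psi_j$. The Cauchy–Schwarz inequality gives
$$|\tilde\rho(y_j)-\rho(x_j)|\le3\delta_j,\qquad|\tilde\rho(y_k)-\tilde\rho(y_{k-1})|\le3\delta_k\quad(k>j).$$
Since $\sum_k3\delta_k=\frac16$, any weak\* cluster point $x$ of $(y_k)$ works.

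**Step 3.** Fix a normal state $\varphi$ and apply Step 2 with every $\chi_j$ equal to $\varphi$. We obtain $h_n\in G$ such that, for each finite $S\subset\mathbb N$, some contraction $x_S$ satisfies
$$|\varphi(\alpha_{h_n}(x_S))-1_S(n)|\le\tfrac16\qquad(n\in\mathbb N).$$

Enumerate the nonempty finite sets $S$. Apply Step 2 again, to the functionals $\chi_S=\sum_{n\le\max S}\varphi\circ\alpha_{h_n}$ and the contractions $x_S$. We obtain $g_S\in G$ and a single contraction $x$ with
$$|\varphi(\alpha_{h_ng_S}(x))-1_S(n)|\le\tfrac13\qquad(n\le\max S).$$
By Lemma 2.1, the function $g\mapsto\varphi(\alpha_g(x))$ is not tame. ∎

## 7. Proof of Theorem E

The coefficient functions of a rank-one operator are matrix coefficients of the representation $u\mapsto u\otimes\bar u$. Thus $K(H)\subset\mathrm{eb}(M)$.

**(1)** If $p=1$, then $U(M)$ is compact, so $\mathrm{ap}(M)=B(H)$.

Conversely, suppose that $\mathrm{wap}(M)=B(H)$. By Theorem D, $B(H)$ is $U(M)$-finite. The density operators of the invariant normal states lie in $M'$. Their eigenspaces for nonzero eigenvalues are finite-dimensional and $M$-invariant, so they lie in $pH$. By $U(M)$-finiteness, these eigenspaces span a dense subspace of $H$. Hence $p=1$.

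**(2)** Let $T\in\mathcal R$, and let $e',f'\in M'$ be minimal projections. Restriction identifies $B(e'H)$ and $B(f'H)$ with central summands of $M$.

Suppose that $e'Tf'$ is not compact. Then there are orthonormal vectors $\xi_n\in f'H$ and unit vectors $\eta_n\in e'H$ with $\inf_n|\langle T\xi_n,\eta_n\rangle|>0$. In the respective summands of $M$, let $x_n$ and $y_n$ correspond to the rank-one partial isometries $\xi_1\mapsto\xi_n$ and $\eta_1\mapsto\eta_n$. The sequence $(x_n)$ is escaping, but $\langle y_n^*Tx_n\xi_1,\eta_1\rangle\not\to0$. This contradicts $T\in\mathcal R$. By Theorem B, $\mathrm{uc}(M)$ is therefore contained in the stated space.

Conversely, suppose that all the operators $e'Tf'$ are compact. Since $M'$ is atomic, there are projections $q_n'\uparrow1$ in $M'$, each a finite sum of minimal projections. The operators $q_n'Tq_n'$ are compact. Their coefficient functions for $(\xi,\eta)$ are those of $T$ for $(q_n'\xi,q_n'\eta)$, so they converge uniformly to the coefficient function of $T$ for $(\xi,\eta)$. Hence $T\in\mathrm{eb}(M)$.

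**(3)** Suppose that $\dim M'=\infty$. Choose nonzero pairwise orthogonal projections $e_n'\in M'$ and unit vectors $\zeta_n\in e_n'H$. Let $Q$ be the projection onto the closed span of all the $\zeta_n$, and let $Q_k$ be the projection onto the span of the first $k$ of them.

For $S\in B(H)$ and $u\in U(M)$,
$$|\langle(Q-Q_k)Su\xi,u\eta\rangle|\le\|S\|\,\|\xi\|\,\Bigl\|\sum_{n>k}e_n'\eta\Bigr\|.$$
The right side tends to $0$ and does not depend on $u$. Since $Q_kS$ has finite rank, it follows that $QB(H)\subset\mathrm{eb}(M)$. Related enlargements of the compact operators appear in [DKP].

Let $V$ be an isometry from $H$ onto $QH$. For every $T\in B(H)$, both $V$ and $VT$ belong to $\mathrm{eb}(M)$. This space is self-adjoint, so $T=V^*(VT)$ is a product of two of its elements.

Thus, when $\dim M'=\infty$, the space $\mathrm{wap}(M)$ is an algebra if and only if it equals $B(H)$. By (1), this means $p=1$. When $\dim M'<\infty$, the algebra $M$ is atomic, and (2) gives $\mathrm{wap}(M)=M'+K(H)$, which is a C\*-algebra.

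**(4)** The group $U(Mp)$ is compact, so $B(pH)\oplus M'(1-p)\subset\mathrm{ap}(M)$.

By [J1, Theorem 4.4], every almost periodic function on the unitary group of a von Neumann algebra with no matrix summand is constant. So, if $T\in\mathrm{ap}(M)$, its coefficient functions are constant on the subgroup $p+U(M(1-p))$. Hence $T$ commutes with this subgroup. It therefore commutes with $2p-1$ and with $M(1-p)$, which gives $T\in B(pH)\oplus M'(1-p)$. ∎
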